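\documentclass[letterpaper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\Mark}{\textnormal{\textsc{Mark}}}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\EX}{\mathbb E}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\title{Polylogarithmic Approximation for Edit Distance:\\
A Short Proof via Biased Coins}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Andoni, Krauthgamer,
and Onak that, for every fixed $\eps>0$, edit distance can be approximated
within a factor $(\log n)^{O(1/\eps)}$ in time $n^{1+\eps}$.

The algorithm is built on a four-line recursion. It receives a block of one
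string and returns one random bit for each shift of that block against the
other string. The bias of the bit stands in for the normalized edit distance.
The analysis consists of three short inductions and the Chernoff bound. It
needs no precision sampling lemma, no auxiliary distance, and no union bound
over the recursion tree.
\end{abstract}

\section{Introduction}

Comparing two strings is a basic task in text processing and computational
biology. Its standard measure is the \emph{edit distance} $\ed(x,y)$, the least
number of single-symbol insertions, deletions, and substitutions that turn $x$
into $y$~\cite{Lev65}. For strings of length $n$, dynamic programming finds it
in $O(n^2)$ time~\cite{WF74}, and a polynomially faster exact algorithm would
refute the Strong Exponential Time Hypothesis~\cite{BI15}.

Much effort has therefore gone into approximation in near-linear time. The
factor went from $\sqrt n$~\cite{LMS98} to $n^{3/7}$~\cite{BJKK04},
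$n^{1/3+o(1)}$~\cite{BES06}, and $2^{\tilde O(\sqrt{\log n})}$~\cite{OR07,AO09},
before Andoni, Krauthgamer, and Onak~\cite{AKO10} made it polylogarithmic.
Considerably longer arguments now give more. Andoni and Nosatzki~\cite{AN20}
obtain a constant factor in time $n^{1+\eps}$, and a recent preprint of
OpenAI~\cite{Ope26} claims an approximation scheme in time $n^{1+o(1)}$.

The method of~\cite{AKO10} nevertheless remains in active use. It underlies
sublinear-time algorithms~\cite{BCFN22a,BCFN22b}, a dynamic
algorithm~\cite{KMS23}, an algorithm for tree edit distance~\cite{HKNS26}, and
the first stage of~\cite{Ope26}. Its central tool, \emph{precision sampling},
was streamlined in~\cite{AKO11,And17}, and Bringmann, Cassis, Fischer, and
Nakos~\cite{BCFN22a} simplified the algorithm as a whole. All the versions that
we know hand a random precision to each subproblem, and then rebuild a sum from
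estimates of unequal quality. We show that this machinery can be removed.

\subsection{Results}

We give a new proof of the main theorem of~\cite{AKO10}. As in that paper, the
algorithm is randomized and is correct with probability at least $2/3$. We work
on a RAM with $O(\log n)$-bit words. The alphabet $\Sigma$ is arbitrary, since
symbols are only tested for equality. Logarithms are to base $2$.

\begin{theorem}[Main; \cite{AKO10}]\label{thm:main}
Fix $\eps>0$. Given $x,y\in\Sigma^n$, one can compute a
$(\log n)^{O(1/\eps)}$-approximation of $\ed(x,y)$ in worst-case time
$O(n^{1+\eps})$.
\end{theorem}

The proof does not estimate the distance directly. It constructs a coin whose
bias is roughly $\ed(x,y)/n$ and which is cheap to flip.

\begin{theorem}[Biased coin]\label{thm:coin}
Let $n=b^h$, where $b\ge2$ is a power of two and $h\ge1$ is an integer. There
is a number $\Lambda=O(\log^4 n)$ and a procedure that, given
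$x,y\in\Sigma^n$ and an integer $1\le k\le n$, outputs one random bit. The
probability $p$ that this bit is $1$ satisfies
\[
 p\ \ge\ \frac89\cdot\frac{\ed(x,y)}{n}\quad\text{always},
 \qquad\qquad
 p\ \le\ 20bh\cdot\frac{\ed(x,y)}{n}\quad\text{if }\ed(x,y)\le k.
\]
In expectation, the procedure takes $O(k\Lambda^h)$ time and reads at most
$\Lambda^h$ symbols of $x$.
\end{theorem}

Flipping this coin about $n/k$ times for $k=1,2,4,\ldots$ gives
Theorem~\ref{thm:main}. It also gives the tradeoff between approximation and
time from~\cite[Theorem~3.1]{AKO10}; see Theorem~\ref{thm:tradeoff}. We do not
revisit the query lower bounds of that paper.

\subsection{Techniques}

\paragraph{What is removed.}
Our recursive calls take no precision parameter. Consequently, once a node has
decided how many calls to make, it sees independent samples from one fixed
distribution, and it only has to count them. Moreover, no call is ever required
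to be correct. We track only the probability that a given output bit is $1$,
and an unlucky sample merely contributes a little to that probability.
Table~\ref{tbl:compare} compares this with the original proof, with its
simplification in~\cite{BCFN22a}, and with the version
in~\cite[Section~3]{Ope26}.

\begin{table}[htb]
\centering\small
\begin{tabular}{|p{0.2\textwidth}|p{0.4\textwidth}|p{0.3\textwidth}|}
\hline
 & Earlier proofs & This proof\\
\hline\hline
Quantity analyzed & an auxiliary tree distance & edit distance itself\\
\hline
Input of a call & a block and a random precision & a block\\
\hline
Output of a call & a number per shift & a bit per shift\\
\hline
Combining calls & reconstruction from estimates that depend on the sampled
precisions & counting i.i.d.\ bits\\
\hline
Invariant & additive and multiplicative accuracy at all nodes simultaneously &
two bounds on one probability\\
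\hline
Running time & pruning, and the distribution of precisions down the tree &
one harmonic sum\\
\hline
\end{tabular}
\caption{Ingredients of the earlier proofs and of this one.}
\label{tbl:compare}
\end{table}

\paragraph{What is borrowed.}
The $b$-ary partition, the minimization over shifts with a linear penalty, and
the charging of shifts to an optimal alignment all come from~\cite{AKO10}. Our
Lemmas~\ref{lem:lower} and~\ref{lem:upper} absorb the two halves of their
comparison between tree distance and edit distance. The two-sweep evaluation of
the minimum appears in~\cite{BCFN22a}. The variant in~\cite{BCFN22b} also does
without a tree distance, but it keeps precision sampling and loses a constant
factor per level, which is too much for Theorem~\ref{thm:main}.

Comparing a quantity with a random threshold, at a cost inversely proportional
to the threshold, is the idea inside the non-uniform sampling lemma
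of~\cite{AKO10}, which was inspired by~\cite{IW05}. Uniform discrete thresholds,
with the resulting harmonic sum, are used in~\cite[Section~3]{Ope26}, and a
similar random budget occurs in~\cite{CRT05}. Turning flips of a coin into a
coin whose bias is a function of the original one is called a \emph{Bernoulli
factory}~\cite{KO94}. Our contribution is to make every node of the recursion
an approximate factory of this kind, so that a threshold never leaves the node
that drew it.

\subsection{Future Directions}

It would be interesting to know whether the sublinear-time, dynamic, and tree
algorithms mentioned above can be shortened in the same way.

\section{Outline of the Proof}

This section is only motivation. Split $x$ recursively into $b$ equal parts.
For a block $I$ of length $\ell$ and a shift $s$, let $d(I,s)$ be the edit
distance between that block and the substring of $y$ displaced from it by $s$.
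We would like a coin of bias about $d(I,s)/\ell$, for all $s$ at once.

\paragraph{Sums are free.}
Suppose that the children $J$ of $I$ have such coins. Flipping the coin of a
uniformly random child gives bias $\sum_J d(J,s)/\ell$. This sum is at least
$d(I,s)$, but using nothing else at every level would compute the Hamming
distance. To stay near the edit distance, a block must be allowed to move from
$s$ to a better shift $s'$ for a charge of $2|s-s'|$. We thus want a coin of
bias about $a/\ell$, where
\[
 a=\min_{s'}\Big(\sum_J d(J,s')+2|s-s'|\Big).
\]

\paragraph{Minima are cheap on average.}
If $t$ is uniform in $\{1,\ldots,\ell\}$, then the event $t\le a$ has
probability $a/\ell$. To decide this event up to an error $\delta t$ in $a$,
it suffices to flip the coins of $\lambda\ell/t$ random children, where
$\lambda\approx\delta^{-2}\log n$. Small thresholds are expensive, but they are
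rare, and the mean of $\lambda\ell/t$ is only about $\lambda\ln\ell$.

Hence a node makes polylogarithmically many calls on average, however large $b$
is. Each level distorts the bias by a factor $1+O(\delta)$, and we make this
harmless by taking $\delta$ inversely proportional to the number of levels.

\section{Fast Algorithm via Biased Coins}

We prove the following tradeoff, of which Theorem~\ref{thm:main} is a special
case.

\begin{theorem}\label{thm:tradeoff}
Let $n=b^h$ and $\Lambda$ be as in Theorem~\ref{thm:coin}. Given
$x,y\in\Sigma^n$, one can compute in worst-case time $O(n\Lambda^h\log n)$ a
number that lies between $\ed(x,y)$ and $O(bh)\cdot\ed(x,y)$ with probability
at least $2/3$.
\end{theorem}

The proof has two stages. Section~\ref{sec:coin} constructs the coin of
Theorem~\ref{thm:coin}, and Section~\ref{sec:time} uses it to prove
Theorems~\ref{thm:tradeoff} and~\ref{thm:main}.

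\subsection{The Biased Coin}\label{sec:coin}

\subsubsection{Algorithm Description}

Positions are numbered from $0$, and $y$ is extended in both directions by a
symbol outside $\Sigma$. For $0\le i\le h$, the \emph{blocks of height $i$} are
obtained by cutting $\{0,\ldots,n-1\}$ into intervals of length $b^i$. The
\emph{root} $I_0$ is the block of height $h$. A block $I$ of height $i\ge1$
contains $b$ blocks of height $i-1$, its \emph{children}, and $\sum_J$ always
denotes a sum over them. Let $S=\{-k,\ldots,k\}$ be the set of \emph{shifts},
and put
\[
 \delta=\frac1{9h},\qquad
 \eta=\frac{\delta}{3n},\qquad
 \lambda=\Big\lceil \frac{3}{\delta^{2}}\ln\frac1\eta\Big\rceil,\qquad
 \Lambda=2+\lambda(1+\ln n).
\]
Since $h\le\log n$, we have $\Lambda=O(\log^4 n)$.

Algorithm~\ref{alg:mark} returns a subset of $S$, whose elements we call
\emph{marked}. Every call uses fresh randomness. The coin of
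Theorem~\ref{thm:coin} runs $\Mark(I_0)$ and outputs $1$ if and only if the
shift $0$ is marked.

\begin{algorithm}[htb]
\caption{$\Mark(I)$}\label{alg:mark}
If $I=\{j\}$, return $\{s\in S: x[j]\ne y[j+s]\}$.\\
Let $\ell=|I|$. Draw $t\in\{1,\ldots,\ell\}$ uniformly, and let
$m=\lceil\lambda\ell/t\rceil$.\\
Repeat $m$ times: draw a child $J$ of $I$ uniformly and call $\Mark(J)$.
For $s\in S$, let $Z(s)$ be $\ell/m$ times the number of these calls that
mark $s$.\\
Return $\big\{s\in S:\ \min_{s'\in S}\big(Z(s')+2|s-s'|\big)\ge(1-2\delta)t\big\}$.
\end{algorithm}

We compare the two quantities
\[
 d(I,s)=\ed\big(x[I],\,y[I+s]\big)
 \qquad\text{and}\qquad
 R(I,s)=|I|\cdot\Pr[s\in\Mark(I)],
\]
where $x[I]$ is the substring of $x$ at the positions $I$, and
$I+s=\{j+s:j\in I\}$. Three lemmas, proved in Section~\ref{sec:proofs}, describe
the procedure.

\begin{lemma}[Lower bound]\label{lem:lower}
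For every block $I$ and every $s\in S$, we have $R(I,s)\ge(1-\delta)\,d(I,s)$.
\end{lemma}

\begin{lemma}[Upper bound]\label{lem:upper}
If $\ed(x,y)\le k$, then $R(I_0,0)\le 20bh\cdot\ed(x,y)$.
\end{lemma}

\begin{lemma}[Cost]\label{lem:cost}
In expectation, $\Mark(I_0)$ involves at most $\Lambda^h$ calls and takes
$O(k\Lambda^h)$ time.
\end{lemma}

Together they prove Theorem~\ref{thm:coin}, because $p=R(I_0,0)/n$,
$d(I_0,0)=\ed(x,y)$, $\delta\le1/9$, and each call itself reads at most one
symbol of $x$.

\subsubsection{Analysis Preliminaries}

Let $I$ be a block of length $\ell>1$. Clearly $d(I,s)\le\ell$. We also have
\begin{equation}\label{eq:ed}
 \sum_J d(J,s')\ \ge\ d(I,s')\ \ge\ d(I,s)-2|s-s'|,
\end{equation}
because edit sequences for the children can be concatenated, and moving a
window of $y$ by one position takes one deletion and one insertion.

Condition on the threshold $t$ drawn by $\Mark(I)$. Then $Z(s)$ is a sum of $m$
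independent variables with values in $\{0,\ell/m\}\subseteq[0,t/\lambda]$. The
recursive calls do not depend on $t$, and each marks $s$ with probability
$\frac1b\sum_J \frac{R(J,s)}{\ell/b}$. Since $t$ is uniform, we get the two
identities
\begin{equation}\label{eq:mean}
 \EX[Z(s)\mid t]=\sum_J R(J,s),
 \qquad\qquad
 R(I,s)=\sum_{t=1}^{\ell}\Pr[s\in\Mark(I)\mid t].
\end{equation}

Our only probabilistic tool, beyond Markov's inequality, is the Chernoff bound
in the following form.

\begin{fact}\label{fact:chernoff}
Let $t>0$, and let $Z$ be a sum of independent variables with values in
$[0,t/\lambda]$.
\begin{enumerate}
\item[(a)] If $\EX Z\le t$, then $\Pr[Z\ge\EX Z+\delta t]\le\eta$.
\item[(b)] If $a\le t$ and $\EX Z\ge a$, then $\Pr[Z<a-\delta t]\le\eta$.
\end{enumerate}
\end{fact}

\begin{proof}
For independent summands in $[0,\rho]$ and $u>0$, each of the events
$Z\ge\EX Z+u$ and $Z\le\EX Z-u$ has probability at most
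$\exp\big(-u^2/(\rho(2\EX Z+u))\big)$; see~\cite[Theorem~2.3]{McD98}. When
$\rho=t/\lambda$, $u=\delta t$, and $\EX Z\le t$, this is at most
$e^{-\delta^2\lambda/3}\le\eta$, which gives (a). For (b) we may assume $a>0$,
and we apply the same bound to $(a/\EX Z)Z\le Z$, whose mean is $a$.
\end{proof}

\subsubsection{Correctness and Cost}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
We use induction on the height. At height $0$ we have $R(I,s)=d(I,s)$. For a
higher block, condition on any threshold $t\le d(I,s)$. By~\eqref{eq:mean}, the
induction hypothesis, and~\eqref{eq:ed}, every $s'\in S$ satisfies
\[
 \EX Z(s')\ \ge\ (1-\delta)\sum_J d(J,s')\ \ge\ (1-\delta)t-2|s-s'|.
\]
By Fact~\ref{fact:chernoff}(b), we have $Z(s')+2|s-s'|\ge(1-2\delta)t$ except
with probability $\eta$. A union bound over $s'$ shows that $s$ is marked with
probability at least $1-|S|\eta\ge1-\delta$. There are $d(I,s)$ such
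thresholds, so~\eqref{eq:mean} gives $R(I,s)\ge(1-\delta)\,d(I,s)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Take an optimal alignment of $x$ with $y$. Let $Y_j$ consist of the symbol of
$y$ aligned with $x[j]$, if there is one, and the symbols inserted directly
after $x[j]$. Insertions before $x[0]$ go to $Y_0$. Then
$y=Y_0Y_1\cdots Y_{n-1}$, and the costs $c_j=\ed(x[j],Y_j)$ sum to at most
$\ed(x,y)$.

Define $\sigma_j=|Y_0\cdots Y_{j-1}|-j$, so that $Y_j$ starts at position
$j+\sigma_j$. Then $\sigma_0=0$ and
$|\sigma_{j+1}-\sigma_j|=\big||Y_j|-1\big|\le c_j$. In particular, every
$\sigma_j$ lies in $S$. For a block $I$, put $\sigma_I=\sigma_{\min I}$ and
$c(I)=\sum_{j\in I}c_j$. Every child $J$ of $I$ satisfies
$|\sigma_I-\sigma_J|\le c(I)$.

We prove by induction that, for every block $I$ of height $i$ and every
$s\in S$,
\begin{equation}\label{eq:upper}
 R(I,s)\ \le\ 10b(i+1)\,c(I)+3|s-\sigma_I|.
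\end{equation}
The lemma is the case $I=I_0$ and $s=0$, since $h+1\le2h$.

If $I=\{j\}$, the left side is at most $1$. The right side is at least $1$
unless $c_j=0$ and $s=\sigma_j$. In that case $x[j]=y[j+s]$, and the left side
is $0$.

Now let $i\ge1$ and $\ell=|I|$. By~\eqref{eq:mean} and the induction
hypothesis, the mean $\mu$ of $Z(\sigma_I)$, given any $t$, satisfies
\[
 \mu=\sum_J R(J,\sigma_I)
 \ \le\ \sum_J\big(10bi\,c(J)+3|\sigma_I-\sigma_J|\big)
 \ \le\ (10i+3)\,b\,c(I).
\]
Put $A=\mu+2|s-\sigma_I|$. At most $A/(1-3\delta)$ thresholds have
$(1-3\delta)t<A$. For any other threshold we have $\mu\le t$, and $s$ can be
marked only if
\[
 Z(\sigma_I)\ \ge\ (1-2\delta)t-2|s-\sigma_I|\ \ge\ \mu+\delta t.
\]
This event has probability at most $\eta\le1/\ell$ by
Fact~\ref{fact:chernoff}(a). It has probability $0$ if $c(I)=0$, because then
$\mu=0$. So in all cases its probability is at most $c(I)/\ell$.

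We sum over $t$ using~\eqref{eq:mean}. Since
$\frac1{1-3\delta}\le1+\frac1{2h}$, $i\le h$, and $b\ge2$,
\[
 R(I,s)\ \le\ \Big(1+\frac1{2h}\Big)A+c(I)
 \ \le\ \big((10i+9.5)\,b+1\big)\,c(I)+3|s-\sigma_I|,
\]
and this implies~\eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
Let $N_i$ be the expected total number of calls when we start from a block of
height $i$, counting the first call. Then $N_0=1$. For $i\ge1$ and $\ell=b^i$,
\[
 \EX m\ \le\ 1+\frac1\ell\sum_{t=1}^{\ell}\frac{\lambda\ell}{t}\ \le\ \Lambda-1 .
\]
The recursive calls are independent of $m$, so
$N_i=1+(\EX m)N_{i-1}\le\Lambda N_{i-1}$. Hence $N_h\le\Lambda^h$.

It remains to charge $O(k)$ time to each call. This pays for line~1, for
initializing the call's counters, and for adding its output to the counters of
its caller. For line~4, start with $G=Z$. Sweep from left to right, setting
$G(s)\gets\min\{G(s),G(s-1)+2\}$, and then from right to left, setting
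$G(s)\gets\min\{G(s),G(s+1)+2\}$. This leaves
$G(s)=\min_{s'}(Z(s')+2|s-s'|)$. After scaling by $9hm$, all the numbers
involved are integers of $O(\log n)$ bits. All random choices are from sets
whose size is a power of two.
\end{proof}

\subsection{Near-Linear Time Algorithm}\label{sec:time}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
If $x=y$, output $0$. Otherwise, for $k=1,2,4,\ldots$, flip the coin with
parameter $k$ independently $\lfloor n/k\rfloor$ times. Stop at the first $k$
for which no flip gives $1$, and output $60k$. A round with $k>n$ has no flips,
so there are $O(\log n)$ rounds. Each takes $O(n\Lambda^h)$ expected time.

Let $D=\ed(x,y)$, so $1\le D\le n$. For $k<D/60$ we have
$\lfloor n/k\rfloor\ge n/(2k)$, so the probability of stopping in round $k$ is
at most
\[
 \exp\Big(-\frac{8D}{9n}\cdot\frac n{2k}\Big)\ \le\ \frac{3k}{D}.
\]
Summed over the powers of two below $D/60$, this is at most $1/10$.

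Next, let $k^*$ be the least power of two that is at least $200bhD$. Since
$k^*\ge D$, the probability that some flip of round $k^*$ gives $1$ is at most
$(n/k^*)\cdot20bhD/n\le1/10$. Thus, with probability at least $4/5$, the output
lies between $D$ and $60k^*=O(bhD)$.

Finally, abort the algorithm when it exceeds ten times the bound on its
expected time. By Markov's inequality, the success probability remains at least
$7/10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $N$ for the length of the input strings. We may assume that $\eps<1$ and
that $N$ is large in terms of $\eps$, since otherwise the quadratic dynamic
program suffices. Let $b$ be the least power of two that is at least
$(\log N)^{10/\eps}$, and let $h=\lceil\log_b N\rceil$. Append a common suffix
to $x$ and $y$ to bring their length to $n=b^h<bN$. This does not change their
edit distance.

For large $N$ we have $\Lambda\le(\log N)^5\le b^{\eps/2}$, and so
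$\Lambda^h\le n^{\eps/2}$. Theorem~\ref{thm:tradeoff} now gives the
approximation factor $O(bh)=(\log N)^{O(1/\eps)}$ in time
$O\big((bN)^{1+\eps/2}\log N\big)=O(N^{1+\eps})$.
\end{proof}

\end{document}
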